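\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\HV}{\mathbf{H}_V}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}

\title{A Short Proof of the Characterization of the\\
Axiomatizable Prenex Fragments of G\"odel Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baaz, Preining and Zach proved that the prenex fragment of a
first-order G\"odel logic is axiomatizable exactly when its set of
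truth values is finite or uncountable. A short proof of this theorem
is given. Completeness is obtained without Skolem functions, and
nonaxiomatizability follows from the fact that an infinite discrete
order with midpoints contains a copy of the rationals.
\end{abstract}

\section{Introduction}

G\"odel logics are many-valued logics in which truth values can only
be compared with one another. The finite-valued propositional systems
go back to G\"odel \cite{Godel}, and the infinite-valued one was
axiomatized by Dummett \cite{Dummett}. Once quantifiers are present,
the choice of an infinite set $V$ of truth values matters. The logic of
$[0,1]$ is axiomatizable \cite{Horn}, whereas that of
$\{0\}\cup\{1/k : k\ge 1\}$ is not \cite{BLZ}, and is not even
arithmetical \cite{Hajek}.

Baaz, Preining and Zach \cite{BPZ03} showed that the valid prenex
formulas are recursively enumerable (r.e.) if and only if $V$ is finite
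or uncountable. They also gave a calculus in these cases, the same one
for all uncountable~$V$. Their completeness proof combines the
Cantor--Bendixson theorem, a Herbrand theorem, and the reverse
Skolemization of~\cite{BCF01}. For countably infinite $V$ they reduce
classical validity in finite structures to validity over $V$ by
building a dense set of truth values level by level. The formula which
does this is not prenex, and a second argument justifies the
quantifier shifts that make it so. The journal treatment \cite{BPZ07}
keeps this plan. Reverse Skolemization is delicate, and its proof was
later corrected in~\cite{BCF12}. The semantic Skolemization of
\cite{BGL} can replace it if one wants only recursive enumerability and
no derivations.

The purpose of this paper is to prove the theorem, including the
completeness of the calculus, by two direct arguments. In the first, we
instantiate an underivable prenex formula systematically and read off a
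countermodel. This is the classical method for prenex formulas
presented by Quine \cite{Quine}, together with the device of keeping
all values other than $1$ below a fixed $c<1$, which we take from
\cite{BCF01,BPZ03}. In the second, we retain from \cite{BPZ03} the use
of Trakhtenbrot's theorem, of double negations, and of a unary
predicate that maps individuals to truth values. In place of the levels
we put a midpoint function on the classical structure itself, adapting
the familiar proof that the blocks of a nonstandard model of arithmetic
are densely ordered (see \cite{Kaye}). The translation then needs no
relativization, and it is prenex from the start. Trakhtenbrot's theorem
is the only substantial result that the proof of the characterization
quotes.

\section{Syntax and semantics}

The language is a countable first-order language with infinitely many
function and predicate symbols of each arity, built with $\bot$,
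$\land$, $\lor$, $\to$, $\forall$ and $\exists$. It has no built-in
equality. We write $\neg A$ for $A\to\bot$ and $\top$ for $\neg\bot$.
Throughout, $V$ is a \emph{truth value set}, that is, a closed subset
of $[0,1]$ with $0,1\in V$.

\begin{defn}
An \emph{interpretation} $\I$ over $V$ has a nonempty domain $D$,
treats terms as in classical logic, and assigns a map $D^n\to V$ to
each $n$-ary predicate symbol. We put $\I(\bot)=0$, evaluate $\land$
and $\lor$ by minimum and maximum, evaluate $\forall$ and $\exists$ by
infimum and supremum over $D$, and let
\[
\I(A\to B)=\begin{cases}1&\text{if }\I(A)\le\I(B),\\
\I(B)&\text{otherwise.}\end{cases}
\]
The logic $\G_V$ consists of the \emph{valid} formulas, those with
value $1$ in every interpretation over~$V$. Its \emph{prenex fragment}
is the set of valid prenex formulas. As in \cite{BPZ03}, a set of
formulas is called \emph{axiomatizable} if it is r.e.
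\end{defn}

A \emph{valuation} assigns values in $V$ directly to atoms, and extends
to quantifier-free formulas by the same clauses. A
\emph{$V$-tautology} is a quantifier-free formula with value $1$ under
all valuations. We shall need the following standard fact.

\begin{prop}\label{order}
Let $B$ be quantifier-free, and let $X$ consist of $\bot$, $\top$ and
the atoms of $B$. Suppose that the valuations $v,v'$ order $X$ alike,
i.e., $v(p)\le v(q)$ iff $v'(p)\le v'(q)$ for all $p,q\in X$. Then for
some $p\in X$ we have both $v(B)=v(p)$ and $v'(B)=v'(p)$. In
particular, $v(B)=1$ iff $v'(B)=1$.
\end{prop}

\begin{proof}
Use induction on $B$. Each connective returns $1$ or one of its two
arguments, and the choice depends only on how the arguments compare.
\end{proof}

Thus a formula with $k$ atoms need only be tested on $\min(|V|,k+2)$
values. The set of $V$-tautologies is therefore decidable, and it is
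the same for all infinite~$V$.

\section{Order theoretical preliminaries}

Both halves of the proof use one way of constructing embeddings
(strictly increasing maps), namely the ``forth'' half of Cantor's
back-and-forth argument.

\begin{defn}
A family $\mathcal S$ of linear orders \emph{splits} if every
$X\in\mathcal S$ has an element $x$ such that $\{y\in X:y<x\}$ and
$\{y\in X:y>x\}$ both belong to $\mathcal S$.
\end{defn}

\begin{lem}\label{split}
If $\mathcal S$ splits, then every countable linear order embeds into
every $X\in\mathcal S$.
\end{lem}

\begin{proof}
Place the elements one at a time, so that the $n+1$ pieces of $X$ left
by removing the first $n$ images all belong to $\mathcal S$. The order
dictates the piece in which the next element must go. Send it to a
point that splits this piece.
\end{proof}

The next lemma is classical, and it is all that we need to know about
truth value sets.

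\begin{lem}\label{values}
\textup{(a)} If $V$ is uncountable, there is a $c<1$ such that every
countable linear order embeds into $V\cap(0,c)$.
\textup{(b)} If $\bbQ$ embeds into $V$, then $V$ is uncountable.
\end{lem}

\begin{proof}
(a) Choose $c<1$ with $V\cap(0,c)$ uncountable. By Lemma~\ref{split} it
suffices to show that the family of uncountable sets $X\subseteq[0,1]$
splits. Given such an $X$, let
\[
a=\sup\{r\in[0,1]: X\cap[0,r)\text{ is countable}\},\quad
b=\inf\{r\in[0,1]: X\cap(r,1]\text{ is countable}\}.
\]
The sets $X\cap[0,a]$ and $X\cap[b,1]$ are countable unions of
countable sets. Hence some $x\in X$ satisfies $a<x<b$, and $X$ is
uncountable on both sides of~$x$.

(b) If $e\colon\bbQ\to V$ is an embedding, then
$r\mapsto\sup\{e(q):q\in\bbQ,\ q<r\}$ is strictly increasing on
$\bbR$. Its values lie in $V$ because $V$ is closed.
\end{proof}

\section{Axiomatizability results}

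\begin{defn}
The axioms of the calculus $\HV$ are the formulas obtained from
$V$-tautologies by substituting formulas for atoms. Its rules are modus
ponens and
\[
\frac{B(y)\lor C}{(\forall x\,B(x))\lor C}\;(\forall)
\qquad\qquad
\frac{B(t)\lor C}{(\exists x\,B(x))\lor C}\;(\exists).
\]
Here $x$ is not free in $C$, the variable $y$ is not free in the
conclusion, and $y$ and $t$ are substitutable for $x$ in $B(x)$.
\end{defn}

The theorems of $\HV$ form an r.e.\ set, and all of them are valid. For
$(\forall)$, note that if the premise is valid and $\I(C)<1$, then
$\I(B(d))=1$ for all $d$ in the domain. The other cases are immediate.

\begin{thm}\label{complete}
If $V$ is finite or uncountable, then every valid prenex formula is
derivable in~$\HV$.
\end{thm}

\begin{proof}
Let $A$ be prenex and not derivable. We construct an interpretation in
which $A$ has value less than $1$.

\emph{Instances.} Let $T$ be the set of terms that contain no variable
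from the prefix of $A$. List all pairs in $\bbN\times T$ as
$(j_n,t_n)$, $n\in\bbN$, with $j_n\le n$. Put $A_0\equiv A$ and
\[
A_{n+1}\equiv\begin{cases}
B(t_n)&\text{if }A_{j_n}\equiv\exists x\,B(x),\\
B(y)&\text{if }A_{j_n}\equiv\forall x\,B(x),\\
A_{j_n}&\text{if }A_{j_n}\text{ is quantifier-free,}
\end{cases}
\]
where $y\in T$ is a variable not occurring in $A_0,\dots,A_n$. Let
$D_0\equiv A_0$ and $D_{n+1}\equiv A_{n+1}\lor D_n$. At most one
application of $(\exists)$ or $(\forall)$ leads from $D_{n+1}$ to
$A_{j_n}\lor D_n$, and $(A_{j_n}\lor D_n)\to D_n$ is an axiom. So if
$D_{n+1}$ is derivable, then so is $D_n$. It follows that no $D_n$ is
derivable.

In particular, the disjunction of the quantifier-free formulas among
$A_0,\dots,A_n$ is not a $V$-tautology, since otherwise $D_n$ would be
an axiom. Choose a valuation $v_n$ giving each of them a value less
than~$1$.

\emph{A single valuation.} Let $X$ be the countable set consisting of
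$\bot$, $\top$ and all atoms with arguments in $T$. By the diagonal
argument there is an infinite $N\subseteq\bbN$ such that, for each pair
$p,q\in X$, the statement $v_n(p)\le v_n(q)$ is true for all large
$n\in N$ or false for all large $n\in N$. Write $p\preceq q$ in the
first case. On any finite subset of $X$, the relation $\preceq$ is the
ordering induced by $v_n$ for all large $n\in N$. Hence $\preceq$ is a
total preorder with at most $|V|$ classes, in which the class of $\bot$
is least, that of $\top$ is greatest, and these two are distinct.

There are therefore a $c<1$ and a valuation $v$ which induces $\preceq$
on $X$ and takes no value in $(c,1)$. For finite $V$, let $c$ be the
second largest element of $V$. For uncountable $V$, apply
Lemma~\ref{values}(a) to the classes strictly between those of $\bot$
and~$\top$. If $A_j$ is quantifier-free, then Proposition~\ref{order},
applied to $v$ and to $v_n$ for a large $n\in N$, gives $v(A_j)<1$.
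Thus $v(A_j)\le c$.

\emph{The countermodel.} Let $\I$ be the interpretation with domain $T$
in which each term of $T$ denotes itself and the atoms have the values
given by $v$. We show that $\I(A_j)\le c$ for all $j$, by induction on
the number of quantifiers in $A_j$. The quantifier-free case was just
proved. If $A_j\equiv\forall x\,B(x)$, then some $B(y)$ occurs in the
sequence, so the infimum is at most $c$. If
$A_j\equiv\exists x\,B(x)$, then $B(t)$ occurs in the sequence for
every $t\in T$, so the supremum is at most $c$. In particular,
$\I(A)\le c<1$.
\end{proof}

\begin{rem}
The calculus of \cite{BPZ03} has the rules ``from $B(y)$ infer
$\forall x\,B(x)$'', ``from $B(t)$ infer $\exists x\,B(x)$'', and
``from $\Q x\,(B(x)\lor C)$ infer $(\Q x\,B(x))\lor C$'' for
$\Q\in\{\forall,\exists\}$, with the usual conditions on variables.
Each of our quantifier rules is a composite of two of these. Its
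propositional part is the standard complete calculus for the
$V$-tautologies: intuitionistic logic with $(A\to B)\lor(B\to A)$
\cite{Dummett}, and one further schema if $V$ is finite
\cite{Gottwald}. So Theorem~\ref{complete} gives the completeness of
that calculus as well.
\end{rem}

\section{Nonaxiomatizability results}

We use Trakhtenbrot's theorem \cite{Trakh} in the following form:
\emph{the set of sentences of classical first-order logic with equality
that are true in all finite structures is not r.e.} The reduction rests
on a classical sentence which can be satisfied on every nonempty finite
set, but whose infinite models are too large, as orders, to fit into a
countable truth value set.

Let $s$ and $p$ be unary function symbols, let $m$ be a binary one, and
let $F$ be the conjunction of the universal closures of the following.
\begin{enumerate}
\item[(1)] $<$ is a strict linear order with a least and a greatest
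element.
\item[(2)] $x<y\to(x<s(x)\le y\ \land\ x\le p(y)<y)$.
\item[(3)] $x\le y\to x\le m(x,y)\le y$.
\item[(4)] $x<y\to m(s(x),p(y))=m(x,y)$.
\end{enumerate}
By (2), $s$ gives the immediate successor of every element but the
greatest, and $p$ gives the immediate predecessor of every element but
the least. We think of $m$ as the midpoint.

\begin{lem}\label{midpoint}
\textup{(a)} Each order $\{0,\dots,n\}$ expands to a model of $F$.
\textup{(b)} $\bbQ$ embeds into the order of every infinite model
of~$F$.
\end{lem}

\begin{proof}
(a) Take $s(x)=\min(x+1,n)$, $p(x)=\max(x-1,0)$ and
$m(x,y)=\lfloor(x+y)/2\rfloor$.

(b) Let $(a,b)$ be an infinite open interval of the model; there is one
by~(1). By (2), the interval $(s(a),p(b))$ has lost only two points,
and so it is again infinite. Repeating this, we obtain
\[
a<s(a)<s^2(a)<\dots<p^2(b)<p(b)<b.
\]
By (4), $m(a,b)=m(s^k(a),p^k(b))$ for all $k$, and hence
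$s^k(a)\le m(a,b)\le p^k(b)$ by~(3). Thus both $(a,m(a,b))$ and
$(m(a,b),b)$ are infinite. The family of infinite open intervals
therefore splits, and Lemma~\ref{split} applies.
\end{proof}

\begin{thm}\label{nonax}
For countably infinite $V$, the valid prenex formulas do not form an
r.e.\ set.
\end{thm}

\begin{proof}
Let $A$ be a classical sentence. After renaming, we may assume that it
contains none of $<$, $s$, $p$, $m$, nor the unary predicate symbol
$P$. Treat $=$ as an ordinary binary predicate symbol, and let $E$ say
that it is a congruence for the symbols of $A$ and $F$. Compute a
classical prenex form $\overline{\Q}\,\overline z\,B$ of
$(E\land F)\to A$, and obtain $B'$ from $B$ by putting $\neg\neg$ in
front of every atom. With new variables $x,y$, define the prenex
sentence
\[
A^*\equiv\overline{\Q}\,\overline z\;\exists x\,\exists y\,
\Bigl[B'\lor\bigl(\neg\neg(x<y)\land(P(y)\to P(x))\bigr)\Bigr].
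\]
By Trakhtenbrot's theorem, it suffices to show that $A^*$ is valid iff
$A$ is true in all finite structures.

We first compute the value of $A^*$ in an interpretation $\I$. Let $\M$
be the classical structure for the symbols of $A$ and $F$ with the same
domain and functions as $\I$, in which an atom holds iff its value in
$\I$ is positive. Put
\[
w=\sup\{\I(P(b)\to P(a)) : \M\models a<b\},
\]
where $\sup\emptyset=0$. For any assignment to $\overline z$, the
formula $B'$ takes the classical value, $1$ or $0$, of $B$ in $\M$. So
$\exists x\,\exists y\,[\dots]$ has value $1$ if $B$ is true and value
$w$ if $B$ is false. On $\{w,1\}$, infimum and supremum act as the
classical quantifiers, with $w$ in the role of falsity. Hence
\begin{equation}\tag{$*$}
\I(A^*)<1\quad\text{iff}\quad
\M\models E\land F\land\neg A\ \text{ and }\ w<1.
\end{equation}

Suppose that $A$ is false in a structure with domain $\{0,\dots,n\}$.
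Expand this structure to a model of $F$ by Lemma~\ref{midpoint}(a), and
regard it as an interpretation $\I$ with values $0$ and $1$. Since $V$
is infinite, we can interpret $P$ so that $\I(P(0))<\dots<\I(P(n))$.
Then $w$ is the supremum of finitely many values less than $1$, and
$(*)$ gives $\I(A^*)<1$.

Conversely, suppose that $\I(A^*)<1$. By $(*)$, the quotient of $\M$ by
the congruence $=$ is a model of $F\land\neg A$ with true equality.
Since $w<1$, we have $\I(P(a))<\I(P(b))$ whenever $\M\models a<b$. So
choosing a representative $a$ of each class and sending the class to
$\I(P(a))$ embeds the order of the quotient into $V$. If the quotient
were infinite, $\bbQ$ would embed into $V$ by
Lemma~\ref{midpoint}(b), and $V$ would be uncountable by
Lemma~\ref{values}(b). Thus $A$ is false in a finite structure.
\end{proof}

Theorems~\ref{complete} and~\ref{nonax}, with the soundness of $\HV$
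and the fact that $\HV$ is the same for all infinite $V$, give the
characterization.

\begin{thm}[Baaz, Preining and Zach \cite{BPZ03}]
The truth value sets $V$ for which $\G_V$ has an axiomatizable prenex
fragment are precisely the finite and the uncountable ones. For these,
a prenex formula is valid iff it is derivable in $\HV$. All uncountable
$V$ have the same prenex fragment.
\end{thm}

\section{Conclusion}

The two directions turn on the same property of infinite truth value
sets. If $\bbQ$ embeds into $V$, there is room below some $c<1$ for any
countable ordering of atoms, and the classical completeness argument
goes through. If it does not, one comparison $P(y)\to P(x)$, added to
an otherwise classical formula, forces a model of $F$ to be finite.

Since being prenex is decidable, Theorem~\ref{nonax} also shows that
the full logic $\G_V$ is not r.e.\ for countably infinite $V$. The
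proof of Theorem~\ref{complete}, on the other hand, depends on the
formula being prenex, because it keeps only an upper bound on the
values of quantified formulas. For the full logics of uncountable sets
the behaviour of $V$ near $0$ matters too, and their classification is
given in~\cite{BPZ07}.

\end{document}
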